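\documentclass[11pt]{article}
\title{A short proof of the bulk limit of\\ the truncated circular beta ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ev}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\GAF}{f_{\textup{GAF}}}

\begin{document}
\maketitle

\begin{abstract}
Li, Liu and Najnudel recently proved that, for every $\beta>0$, the normalized Blaschke product of the truncated circular beta ensemble converges in law to the i.i.d.~Gaussian analytic function, locally uniformly in the unit disk. We give a short and elementary proof. One step of the Schur recursion contracts the expected distance to the Gaussian function, up to a vanishing error, and the theorem follows from this single inequality. No limit theorem for traces or characteristic polynomials is used, and no tightness argument is needed.
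\end{abstract}

\section{Introduction}

For $\beta>0$, the circular beta ensemble is the law of $n$ points on the unit circle with density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$. Killip and Nenciu \cite{KN} realized it as the spectrum of a sparse random unitary matrix. Killip and Kozhan \cite{KK} removed one row and one column from the matrix of size $n+1$, and found that the eigenvalues of what remains have density
\begin{equation}\label{eq:tcbe}
\Big(\frac{\beta}{2\pi}\Big)^{n}\prod_{j,k=1}^n|1-z_j\bar z_k|^{\frac{\beta}{2}-1}\prod_{1\le j<k\le n}|z_j-z_k|^2
\end{equation}
on $\D^n$, where $\D$ is the open unit disk. This law is the size $n$ \emph{truncated circular beta ensemble}.

The case $\beta=2$ of \eqref{eq:tcbe} goes back to \.Zyczkowski and Sommers \cite{ZS}. It is a determinantal process whose kernel tends to the Bergman kernel $\pi^{-1}(1-z\bar w)^{-2}$. By a theorem of Peres and Vir\'ag \cite{PV}, the Bergman kernel also describes the zeros of the Gaussian analytic function
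\[
\GAF(z)=\sum_{j\ge 0}\xi_jz^j,\qquad z\in\D,
\]
where the $\xi_j$ are independent standard complex Gaussians, with density $\pi^{-1}e^{-|\xi|^2}$. Krishnapur \cite{Kr} explained this coincidence by obtaining $\GAF$ as the limit of the normalized Blaschke product of the eigenvalues. Li and Valk\'o \cite{LV} asked for the bulk limit at general $\beta$, and Li, Liu and Najnudel gave the following answer.

\begin{theorem}[{\cite[Theorem 1]{LLN}}]\label{thm:main}
Let $\beta>0$, let $z_1,\dots,z_n$ have joint density \eqref{eq:tcbe}, and put
\[
B_n(z)=\prod_{k=1}^n\frac{z-z_k}{1-z\bar z_k}.
\]
As $n\to\infty$, the function $\sqrt n B_n$ converges in law to $\sqrt{2/\beta}\,\GAF$ in the topology of uniform convergence on compact subsets of $\D$.
\end{theorem}

By Hurwitz's theorem and the continuous mapping theorem, this determines the limit of the points themselves.

\begin{corollary}[{\cite[Corollary 2]{LLN}}]
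For every $\beta>0$, the point process with density \eqref{eq:tcbe} converges in law to the zero set of $\GAF$, in the vague topology on $\D$.
\end{corollary}

The proof in \cite{LLN} has two parts. The first expands $B_n$ in ratios of reversed orthogonal polynomials and finds the limits of its Taylor coefficients by contour integration. The ratios are controlled by a convergence theorem of Chhaibi and Najnudel \cite{CN}, extended to all $\beta>0$, which uses the central limit theorem of Jiang and Matsumoto \cite{JM} (see \cite{Li} for another proof of the latter). The second part proves tightness from a moment bound.

The purpose of this paper is to replace both parts with one inequality. After normalization, the Schur recursion for $B_n$ is a small perturbation of the linear recursion
\[
G_n=\xi_n+zG_{n-1},
\]
whose stationary solution has the law of $\GAF$. On the disk $|z|\le r<1$, multiplication by $z$ is a contraction. The expected distance $d_n$ between the two solutions on this disk therefore satisfies
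\[
d_n\le (r+o(1))\,d_{n-1}+o(1),
\]
and so it tends to zero. The only a priori bound on $B_n$ that is needed is $|B_n|\le1$.

Several ingredients come from earlier work. The Schur recursion is classical, and \cite{LLN} iterates a bound derived from it to prove tightness. The Gaussian coupling \eqref{eq:coupling} below, and the comparison with a Gaussian function that moves with $n$, appear in the remark closing Section 3.1 of \cite{LLN}. That remark outlines a quantitative argument which again requires bounds on ratios of reversed polynomials. Our contribution is the one-step comparison, which makes the expansion, the ratio bounds and the tightness proof unnecessary. It is in the spirit of the contraction method of R\"osler \cite{Ro} (see \cite{NS} for function spaces), although we use no result of that theory.

\vspace{1ex}

\noindent{\bf Outline of the paper}: Section \ref{sec:background} recalls the Schur recursion and the law of its coefficients, which is due to Killip and Kozhan. Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:KK} derives the Killip--Kozhan law directly from \eqref{eq:tcbe}, so that the whole argument is self-contained.

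\section{Background}\label{sec:background}

\subsection{The Szeg\H o and Schur recursions}

The reversal of a monic polynomial $P(z)=\prod_{k=1}^n(z-z_k)$ is
\[
P^*(z)=z^n\overline{P(1/\bar z)}=\prod_{k=1}^n(1-z\bar z_k).
\]
Note that $P^*(0)=1$, and that $|P^*|=|P|$ on the unit circle. Given $\gamma_1,\gamma_2,\ldots\in\D$, define monic polynomials by $\Phi_0=1$ and the Szeg\H o recursion
\begin{equation}\label{eq:Szego}
\Phi_n=z\Phi_{n-1}+\gamma_n\Phi_{n-1}^*,\qquad \Phi_n^*=\Phi_{n-1}^*+\bar\gamma_nz\Phi_{n-1}.
\end{equation}
The second equation is the reversal of the first. In the notation of \cite{Simon,LLN}, the Verblunsky coefficients are $\alpha_{n-1}=-\bar\gamma_n$.

By Rouch\'e's theorem and induction, all zeros of $\Phi_n$ lie in $\D$. Their Blaschke product is $B_n=\Phi_n/\Phi_n^*$, and $|B_n|\le 1$ on $\D$. Dividing the two equations in \eqref{eq:Szego} gives the Schur recursion $B_n=(\gamma_n+zB_{n-1})/(1+\bar\gamma_nzB_{n-1})$. We will use it with the denominator cleared:
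\begin{equation}\label{eq:Schur}
B_n=\gamma_n+z\,(1-\bar\gamma_nB_n)\,B_{n-1}.
\end{equation}

\subsection{A model for the truncated circular beta ensemble}

From now on, $\beta>0$ is fixed and $\beta_n=\beta n/2$.

\begin{proposition}[\cite{KK}]\label{prop:KK}
Suppose that $\gamma_1,\gamma_2,\dots$ are independent, and that $\gamma_n$ has density $\frac{\beta_n}{\pi}(1-|\gamma|^2)^{\beta_n-1}$ on $\D$. Then for every $n\ge1$ the zeros of $\Phi_n$, listed in uniformly random order, have density \eqref{eq:tcbe}.
\end{proposition}

The proof is a change of variables, given in Section \ref{sec:KK}. The density of $\gamma_n$ says that $\gamma_n$ is rotationally invariant, with $\pr(|\gamma_n|^2>t)=(1-t)^{\beta_n}$ for $0\le t<1$.

\section{The limit of the Blaschke products}\label{sec:proof}

For $0<r<1$ write $\|f\|_r=\sup_{|z|\le r}|f(z)|$.

\subsection{The coupling}

Let $\xi_n$, $n\in\Z$, be independent standard complex Gaussians, and set
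\begin{equation}\label{eq:coupling}
\gamma_n=\frac{\xi_n}{|\xi_n|}\sqrt{1-e^{-|\xi_n|^2/\beta_n}},\qquad n\ge1.
\end{equation}
Since $|\xi_n|^2$ is a standard exponential variable, the $\gamma_n$ have the law required in Proposition \ref{prop:KK}. We may therefore take the function $B_n$ of Theorem \ref{thm:main} to be $\Phi_n/\Phi_n^*$.

For $x>0$ we have $1-\frac x2\le\frac{1-e^{-x}}{x}\le\sqrt{\frac{1-e^{-x}}{x}}\le 1$. Take $x=|\xi_n|^2/\beta_n$ and use $\ev|\xi_n|\le1$ and $\ev|\xi_n|^3\le 2$ to get
\begin{equation}\label{eq:gamma}
\ev|\gamma_n|\le\frac1{\sqrt{\beta_n}},\qquad
\ev\big|\sqrt{\beta_n}\,\gamma_n-\xi_n\big|\le\frac{\ev|\xi_n|^3}{2\beta_n}\le\frac1{\beta_n}.
\end{equation}
The two functions to be compared are
\[
X_n(z)=\sqrt{\beta_n}\,B_n(z),\qquad G_n(z)=\sum_{j\ge0}\xi_{n-j}z^j.
\]
Each $G_n$ has the law of $\GAF$, and
\begin{equation}\label{eq:G}
G_n=\xi_n+zG_{n-1},\qquad \ev\|G_n\|_r\le\frac1{1-r}.
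\end{equation}

\subsection{The contraction}

\begin{proposition}\label{prop:contraction}
For every $0<r<1$ we have $\ev\|X_n-G_n\|_r=O(n^{-1/2})$, with an implied constant depending only on $\beta$ and $r$.
\end{proposition}

\begin{proof}
Let $d_n=\ev\|X_n-G_n\|_r$. This is finite, because $|X_n|\le\sqrt{\beta_n}$. For $n\ge2$, multiply \eqref{eq:Schur} by $\sqrt{\beta_n}$ and subtract the recursion in \eqref{eq:G}:
\begin{equation}\label{eq:difference}
X_n-G_n=\big(\sqrt{\beta_n}\,\gamma_n-\xi_n\big)+z\,(X_{n-1}-G_{n-1})+z\,\theta_nX_{n-1},
\end{equation}
where $\theta_n=\sqrt{\frac n{n-1}}\,(1-\bar\gamma_nB_n)-1$. Since $|B_n|\le1$,
\[
\|\theta_n\|_r\le\tau_n:=\sqrt{\tfrac n{n-1}}\,(1+|\gamma_n|)-1 .
\]
The bound $\tau_n$ depends only on $\xi_n$, so it is independent of $X_{n-1}$. By \eqref{eq:gamma}, its mean $\eps_n=\ev\tau_n$ is $O(n^{-1/2})$. Also $\ev\|X_{n-1}\|_r\le d_{n-1}+\frac1{1-r}$ by \eqref{eq:G}. Taking norms and expectations in \eqref{eq:difference}, we obtain
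\begin{equation}\label{eq:key}
d_n\le\frac1{\beta_n}+r\,d_{n-1}+\eps_n\Big(d_{n-1}+\frac1{1-r}\Big).
\end{equation}
Fix $q\in(r,1)$. By \eqref{eq:key} there are $C$ and $m$ such that $d_n\le q\,d_{n-1}+Cn^{-1/2}$ for all $n>m$. Iterating, and using $n\le (j+1)(n-j)$ for $0\le j<n$, we conclude that
\[
d_n\le q^{n-m}d_m+\frac C{\sqrt n}\sum_{j\ge0}q^j\sqrt{j+1}=O(n^{-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On the space $\cH$ of holomorphic functions on $\D$, uniform convergence on compact sets is given by the metric
\[
d_\cH(f,g)=\sum_{k\ge1}2^{-k}\min\{1,\|f-g\|_{1-2^{-k}}\}.
\]
Proposition \ref{prop:contraction} shows that $\ev\, d_\cH(X_n,G_n)\to0$. Since every $G_n$ has the law of $\GAF$, it follows that $\ev F(X_n)\to\ev F(\GAF)$ for every bounded Lipschitz function $F$ on $\cH$. Hence $X_n$ converges in law to $\GAF$. As $\sqrt nB_n=\sqrt{2/\beta}\,X_n$, this is the theorem.
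\end{proof}

\begin{remark}
The final remark of \cite{LLN} proposes extensions to other coefficient sequences for which $\log\Phi_n^*$ converges. That hypothesis is not needed here. Let $(\gamma_n,\xi_n)\in\D\times\C$ be independent pairs, with the $\xi_n$ identically distributed and integrable. Suppose that $\ev|c_n\gamma_n-\xi_n|\to0$ for positive constants with $c_n\to\infty$ and $c_n/c_{n-1}\to1$. Extend $(\xi_n)$ to an i.i.d.~sequence indexed by $\Z$, and put $X_n=c_nB_n$ and $\tau_n=|\frac{c_n}{c_{n-1}}-1|+\frac{c_n}{c_{n-1}}|\gamma_n|$. The argument above gives $d_n\le q\,d_{n-1}+o(1)$, so $c_nB_n$ converges in law to $\sum_{j\ge0}\xi_jz^j$ in $\cH$.
\end{remark}

\section{The law of the coefficients}\label{sec:KK}

For completeness we prove Proposition \ref{prop:KK}. The result belongs to Killip and Kozhan \cite{KK}, and we claim no novelty for the identities below. Like the proof of Theorem \ref{thm:main}, the argument looks at only one step of the recursion.

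\begin{proof}[Proof of Proposition \ref{prop:KK}]
Let $\cP_n$ be the set of monic polynomials of degree $n$ with all zeros in $\D$. We view it as an open subset of $\C^n$ through the coefficients, with Lebesgue measure $dP$. The set $\cP_0=\{1\}$ carries a unit mass. For $P\in\cP_n$ with zeros $z_1,\dots,z_n$, put
\[
R(P)=\prod_{j}P^*(z_j)=\prod_{j,k}(1-z_j\bar z_k)>0,\qquad R(1)=1.
\]
The map from zeros to coefficients is $n!$-to-one off a null set, and its real Jacobian is $\prod_{j<k}|z_j-z_k|^2$. So we must show that $\Phi_n$ has density $n!\,(\frac{\beta}{2\pi})^nR^{\beta/2-1}$ on $\cP_n$. Consider the map
\[
\cP_{n-1}\times\D\to\cP_n,\qquad (Q,\gamma)\mapsto P=zQ+\gamma Q^*.
\]

\emph{The map is a diffeomorphism.} It takes values in $\cP_n$ by Rouch\'e's theorem. From $P^*=Q^*+\bar\gamma zQ$ we get
\begin{equation}\label{eq:inverse}
\gamma=P(0),\qquad P-\gamma P^*=(1-|\gamma|^2)zQ,\qquad P^*-\bar\gamma P=(1-|\gamma|^2)Q^*.
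\end{equation}
Conversely, for any $P\in\cP_n$ the first two equations define $\gamma\in\D$ and a monic $Q$ of degree $n-1$, and $Q\in\cP_{n-1}$ by Rouch\'e's theorem. The third equation follows by reversal, and then $P=zQ+\gamma Q^*$. Both directions are smooth.

\emph{Its Jacobian is $(1-|\gamma|^2)^{n-1}$.} The coefficients $p_k$ of $P$ and $q_k$ of $Q$ are related by
\[
p_0=\gamma,\qquad p_{k+1}=q_k+\gamma\,\bar q_{n-2-k}\quad(0\le k\le n-2).
\]
The Jacobian is thus $|\det(I+A)|$, where $A$ is the real-linear map $(Aq)_k=\gamma\,\bar q_{n-2-k}$ on $\C^{n-1}$. Multiplication by $i$ conjugates $A$ to $-A$, and $A^2=|\gamma|^2I$. Hence
\[
\det(I+A)^2=\det(I+A)\det(I-A)=(1-|\gamma|^2)^{2(n-1)}.
\]

\emph{It satisfies $R(P)=(1-|\gamma|^2)^nR(Q)$.} At the zeros $z_j$ of $P$, \eqref{eq:inverse} gives $P^*(z_j)=(1-|\gamma|^2)Q^*(z_j)$. At the zeros $w_k$ of $Q$ we have $P^*(w_k)=Q^*(w_k)$. Therefore
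\[
\frac{R(P)}{(1-|\gamma|^2)^n}=\prod_jQ^*(z_j)=\prod_{j,k}(1-z_j\bar w_k)=\prod_k\overline{P^*(w_k)}=\overline{R(Q)}=R(Q).
\]

Together these facts give
\[
R(P)^{\frac\beta2-1}\,dP=R(Q)^{\frac\beta2-1}\,dQ\cdot(1-|\gamma|^2)^{\beta_n-1}\,d^2\gamma .
\]
Since $\gamma_n$ is independent of $\Phi_{n-1}$, induction on $n$ shows that $\Phi_n$ has density $R^{\beta/2-1}\prod_{k=1}^n\frac{\beta_k}{\pi}$. The product equals $n!\,(\frac{\beta}{2\pi})^n$, as required.
\end{proof}

\end{document}
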